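# A short proof of Voisin's representability theorem for rationally connected threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin proved that the intermediate Jacobian of a rationally connected threefold is the Albanese variety of a surface parametrizing 1-cycles. We give a shorter proof. The main idea is to write cycles as second Chern classes of vector bundles. A rational equivalence then becomes a family of bundles over the affine line, and degeneracy loci turn this family into a rational curve in the Hilbert scheme of smooth curves.

## 1. Introduction

We work over $\mathbb C$. Throughout, $X$ is a smooth projective rationally connected threefold, $J=J^3(X)$ is its intermediate Jacobian, and $\mathrm{AJ}$ is the Abel–Jacobi map.

Let $M$ be a smooth projective variety. A class $Z\in \mathrm{CH}^2(M\times X)$ has fibres $Z_m\in \mathrm{CH}^2(X)$, and the map $m\mapsto \mathrm{AJ}(Z_m-Z_{m_0})$ induces a homomorphism $\Phi_Z:\mathrm{Alb}(M)\to J$.

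**Theorem** (Voisin [V2, Theorem 0.7]). *There exist a smooth projective surface $M$ and a class $Z\in\mathrm{CH}^2(M\times X)$ such that $\Phi_Z:\mathrm{Alb}(M)\to J$ is an isomorphism.*

### Earlier work

The theorem answers a question of Clemens. Special cases are due to Clemens–Griffiths, Welters, Clemens, Letizia and Ceresa–Verra; see the introduction of [V2]. Voisin had earlier shown that $H^3(X,\mathbb Z)$ modulo torsion comes from $H_1$ of a smooth curve parametrizing 1-cycles [V1].

More recently, Kollár and Tian lifted algebraic equivalence to deformation equivalence of stable maps [KT]. Tian and Xu showed that the third $\ell$-adic homology of a rationally connected variety of any dimension comes from smooth surfaces [TX]. These statements do not give the injectivity of $\Phi_Z$, and I know of no proof of the theorem other than Voisin's.

Her strategy is to start with a surjective $\Phi_Z$ and kill its kernel by mapping the parameter space to a smooth moduli space of curves. The difficult part, [V2, §1.3], builds on [V1] and has four steps:

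1. Turn a rational equivalence into a family of stable maps with extra components.
2. Construct a further family relating two partial normalizations of these components.
3. Attach curves so that the three families now at hand can be glued.
4. Attach complete intersections, and then rational curves, to remove obstructions without changing the Abel–Jacobi map.

### What is new

We keep her strategy and replace these four steps.

* **Steps 1–3 are replaced by a short argument in $K_0(X)$** (Proposition 1). Voisin remarks after [V2, Theorem 1.6] that her construction would be clearer if the connecting base were a chain of rational curves, but that she could not achieve this. We obtain a single rational curve, and it parametrizes smooth curves in $X$.
* **Step 4 is shortened by subtracting the attached curves** (Proposition 2). They are themselves unobstructed, so their Abel–Jacobi class need not be controlled, and one layer of rational curves suffices.

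The proof uses no stable maps, no semistable reduction, and no replacement of $X$ by a blow-up or by $X\times\mathbb P^r$. It assumes no result proved in [V1] or [V2]. We need one lemma of Voisin (Lemma 3) and prove it in full. The separate variant in [V2] for Walker's Abel–Jacobi map in higher dimension is not treated here.

The tools are classical. Smoothing cycles by degeneracy loci goes back to Kleiman [Kl]. Lemma 5 is a form of Heller's criterion for equality in $K_0$ [H]. Removing obstructions by attaching rational curves comes from [KMM] and [GHS]. Benoist and Wittenberg [BW] have also used $K_0$ in place of $\mathrm{CH}^2$ on threefolds, for a different purpose.

## 2. The theorem follows from three statements

We use two standard facts about $X$.

* We have $\mathrm{CH}_0(X)=\mathbb Z$. Consequently $J$ is an abelian variety and $\mathrm{AJ}:\mathrm{CH}^2(X)_{\rm alg}\to J$ is bijective (Bloch–Srinivas [BS, Theorem 1], with [Mu]).
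* There is an embedding $f:\mathbb P^1\to X$ with $f^*T_X$ ample [Ko, IV.3.7 and II.3.14].

Such embeddings form a smooth open subscheme of $\mathrm{Hom}(\mathbb P^1,X)$. Fix a component $V$ of it, of dimension $d$. Fix a projective compactification $\overline V\subset\mathbb P^N$ on which $f\mapsto f(0)$ extends to a morphism $e:\overline V\to X$, and put $\partial=\overline V\setminus V$.

Curves need not be connected. Call a smooth curve $C\subset X$ *admissible* if
$$\dim\big(\partial\cap e^{-1}(C)\big)\le d-3 .$$
Since $\dim\partial\le d-1$, this is just a general position condition. A *family of smooth curves* over $W$ is a closed subscheme of $W\times X$ that is smooth of relative dimension one over $W$.

**Proposition 1.** *Let $A$ be a smooth projective variety and $Z\in\mathrm{CH}^2(A\times X)$. Let $G\subset A$ be a finite set with a point $o\in G$, and suppose that $Z_g=Z_o$ for all $g\in G$. Then there is a family of smooth curves $(C_u)_{u\in U}$ over an open neighbourhood $U$ of $G$ such that:*

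1. *the class $[C_u]-Z_u\in \mathrm{CH}^2(X)$ is independent of $u$;*
2. *for each $g\in G$, the curve $C_g$ is admissible;*
3. *for each $g\in G$, the curves $C_o$ and $C_g$ are fibres of a family of smooth curves over an open subset $T_g\subset\mathbb A^1$.*

**Proposition 2.** *Let $\Sigma$ be a finite set of admissible curves. There exist an open neighbourhood $H$ of $\Sigma$ in $\mathrm{Hilb}(X)$, a smooth projective scheme $Y$, a class $\Gamma\in\mathrm{CH}^2(Y\times X)$ and a morphism $\varphi:H\to Y$ such that $\Gamma_{\varphi(C)}=[C]$ for all $C\in H$.*

**Lemma 3** (cf. [V2, Lemma 1.3]). *Let $Y$ be a smooth projective variety, $\Gamma\in\mathrm{CH}^2(Y\times X)$, and $B\subset\mathrm{Alb}(Y)$ an abelian subvariety. There exist a smooth projective surface $M$, a class $Z'\in\mathrm{CH}^2(M\times X)$ and an isomorphism $\theta:\mathrm{Alb}(M)\to B$ such that $\Phi_{Z'}=\Phi_\Gamma\circ\theta$.*

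**Proof of the theorem.** Since $\mathrm{AJ}$ is surjective, $J$ is the sum of the images of finitely many Jacobians of curves carrying families of 1-cycles. Composing with Poincaré divisors gives families over the Jacobians themselves. Add these families over the product of the Jacobians, and restrict to a suitable abelian subvariety $A$, using Poincaré reducibility. We obtain $Z\in\mathrm{CH}^2(A\times X)$ such that $\Phi_Z:A\to J$ is an isogeny.

Let $G=\ker\Phi_Z$. Since $\mathrm{AJ}$ is injective, $Z_g=Z_0$ for all $g\in G$. Apply Proposition 1 with $o=0$, and then Proposition 2 with $\Sigma=\{C_g:g\in G\}$. Replace $U$ and the $T_g$ by the preimages of $H$. They all map to the component of $Y$ containing $\varphi(C_0)$. We replace $Y$ by this component and take $\varphi(C_0)$ as base point.

A rational map from a smooth variety to an abelian variety is a morphism. Hence $u\mapsto\mathrm{alb}_Y(\varphi(C_u))$, which sends $0$ to $0$, extends to a homomorphism
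$$\psi:A\to\mathrm{Alb}(Y).$$
By Proposition 1(1), $\Phi_\Gamma\circ\psi=\Phi_Z$. Every morphism from $T_g$ to an abelian variety is constant, so $\psi(G)=0$ by Proposition 1(3). Therefore $\Phi_\Gamma$ maps $B=\psi(A)$ isomorphically onto $J$. Now apply Lemma 3. ∎

## 3. Proof of Proposition 1

We recall three facts from [F, Examples 15.1.5, 15.3.1 and 15.3.6]. Let $S$ be a smooth projective variety, and let $\mathrm{Fil}^p\subset K_0(S)$ be the subgroup generated by sheaves supported in codimension at least $p$.

* The rule $[D]\mapsto[\mathcal O_D]$, for subvarieties $D$ of codimension $p$, defines a surjection $\mathrm{CH}^p(S)\to\mathrm{Fil}^p/\mathrm{Fil}^{p+1}$.
* The Chern classes $c_i$ with $0<i<p$ vanish on $\mathrm{Fil}^p$.
* For $p\geq 1$, one has $c_p(\mathcal O_D)=(-1)^{p-1}(p-1)!\,[D]$ in $\mathrm{CH}^p(S)$.

The last coefficient is $\pm1$ for $p=1,2$. This is why the method works integrally for curves on a threefold.

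**Lemma 4.** *Every $Z\in\mathrm{CH}^2(S)$ equals $c_2(E)$ for a vector bundle $E$ with $c_1(E)=0$.*

*Proof.* Write $Z=\sum n_i[D_i]$ and put $z=-\sum n_i[\mathcal O_{D_i}]\in\mathrm{Fil}^2$. Then $c_1(z)=0$ and $c_2(z)=Z$. Write $z=[E']-[E'']$ with $E'$ and $E''$ vector bundles. For a sufficiently ample line bundle $L$, there is an exact sequence of vector bundles
$$0\to E''\to L^{\oplus k}\to Q\to0.$$
Put $E=(E'\oplus Q)\otimes L^{-1}$. Then $[E]-k[\mathcal O_S]=z\cdot[L^{-1}]\equiv z \pmod{\mathrm{Fil}^3}$, so $E$ has the same $c_1$ and $c_2$ as $z$. ∎

**Lemma 5.** *Let $E$ and $E'$ be vector bundles on $X$ with the same rank, the same Euler characteristic, and the same $c_1$ and $c_2$ in the Chow ring. Then there exist a vector bundle $F$ on $X$ and a vector bundle on $\mathbb A^1\times X$ whose fibres over $0$ and $1$ are $E\oplus F$ and $E'\oplus F$.*

*Proof.* Put $x=[E]-[E']$. The vanishing of its rank, of $c_1(x)$ and of $c_2(x)$ shows successively that $x$ lies in $\mathrm{Fil}^1$, $\mathrm{Fil}^2$ and $\mathrm{Fil}^3$. As $\mathrm{CH}_0(X)=\mathbb Z$, the class $x$ is a multiple of the class of a point. As $\chi(x)=0$, we get $x=0$.

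Thus, in the free abelian group on isomorphism classes of vector bundles, $(E)-(E')$ is a signed sum of relations given by short exact sequences. Take the direct sum of the sequences occurring with each sign. This gives exact sequences
$$0\to P'\to P\to P''\to0,\qquad 0\to Q'\to Q\to Q''\to0$$
such that
$$E\oplus P'\oplus P''\oplus Q\;\cong\;E'\oplus P\oplus Q'\oplus Q''.$$

Multiplying the two extension classes by $t$ gives bundles $(P_t)$ and $(Q_t)$ on $\mathbb A^1\times X$. They are the split extensions at $t=0$, and they are $P$ and $Q$ at $t=1$. Put $F=P_1\oplus Q_0$. The bundle $E\oplus P_{1-t}\oplus Q_t$ has the required fibres. ∎

For a bundle $E$ of rank $r\ge2$ and a map $s:\mathcal O^{r-1}\to E$, let $D(s)$ be the zero scheme of $\wedge^{r-1}s$. Where $s$ has rank at least $r-2$, this scheme is locally defined by two equations. On $X$, if $D(s)$ is a smooth curve, then its class is $c_2(E)$ by the Thom–Porteous formula [F, Theorem 14.4].

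**Lemma 6.** *Let $E$ be a globally generated bundle of rank $r\ge 2$ on $X$. A general $s:\mathcal O^{r-1}\to E$ has rank at least $r-2$ everywhere, and $D(s)$ is an admissible smooth curve.*

*Proof.* Among $r\times(r-1)$ matrices, those of rank $r-2$ form a smooth locus of codimension $2$. Those of smaller rank, if there are any, form a locus of codimension $6$.

The evaluation map from $H^0(E)^{r-1}\times X$ to the total space of $E^{\oplus(r-1)}$ is a surjection of vector bundles. The preimages of the two loci therefore have codimensions $2$ and $6$, and the first is smooth. Project to $H^0(E)^{r-1}$. A general fibre misses the second preimage, and meets the first in a smooth curve by generic smoothness.

The same dimension count, after pulling back along $\partial\to X$, gives $\dim(\partial\cap e^{-1}D(s))\le\dim\partial-2\le d-3$. ∎

**Proof of Proposition 1.** By Lemma 4, write $Z=c_2(E)$ for a bundle $E$ on $A\times X$ with $c_1(E)=0$. The rank and Euler characteristic of $E_a=E|_{\{a\}\times X}$ do not depend on $a$. So Lemma 5 applies to $E_o$ and $E_g$ for each $g\in G$.

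Let $F$ be the direct sum of $\mathcal O_X^2$ and of the auxiliary bundles that the lemma provides for the various $g$. For every $g$ we then have a bundle on $\mathbb A^1\times X$ with fibres $E_o\oplus F$ over $0$ and $E_g\oplus F$ over $1$.

Let $W$ be the disjoint union of an affine neighbourhood of $G$ in $A$ and one copy of $\mathbb A^1$ for each $g$. The bundle $E\oplus F$ and the bundles just constructed form a bundle $\mathcal E$ on $W\times X$, of some rank $r\geq 2$. Mark the points of $G$, and the points $0$ and $1$ of each line.

The scheme $W$ is affine. By Serre's theorems, for $m\gg0$ the bundle $\mathcal E(m)=\mathcal E\otimes\mathcal O_X(m)$ is globally generated and the restriction map
$$H^0(W\times X,\mathcal E(m))\longrightarrow\bigoplus_{w\text{ marked}}H^0(X,\mathcal E_w(m))$$
is surjective.

For each $g\in G$, choose a general $s_g:\mathcal O_X^{r-1}\to(E_g\oplus F)(m)$. By this surjectivity, there is a map $s:\mathcal O^{r-1}\to\mathcal E(m)$ that restricts

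* to $s_g$ at each point $g\in G$;
* to $s_o$ at $0$ and to $s_g$ at $1$ on the line indexed by $g$.

By Lemma 6, the marked fibres of $D(s)\to W$ are admissible smooth curves, and $D(s)$ is locally defined by two equations along them. Hence $D(s)\to W$ is smooth along these fibres. By properness, it is a family of smooth curves over a neighbourhood of the marked points. This gives $U$ and the $T_g$, together with (2) and (3).

Finally, $[C_u]=c_2((E_u\oplus F)(m))$. Since $c_1(E_u)=0$, this differs from $c_2(E_u)=Z_u$ by a class independent of $u$. This proves (1). ∎

## 4. Proof of Proposition 2

We attach to each curve $C$ near $\Sigma$ a disjoint union $R(C)$ of rational curves. We do it so that both $C\cup R(C)$ and $R(C)$ are smooth points of the Hilbert scheme. Then we use the identity
$$[C]=[C\cup R(C)]-[R(C)].$$

For $f\in V$, write $R_f=f(\mathbb P^1)$. We have $T_fV=H^0(f^*T_X)$ and $H^1(f^*T_X(-2))=0$. Hence the following maps have surjective differentials and are smooth:
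$$V\to T_X,\quad f\mapsto f'(0),\qquad\quad V\times(\mathbb P^1\setminus\{0\})\to X\times X,\quad (f,t)\mapsto(f(0),f(t)).\tag{$*$}$$
In particular, $e|_V$ is smooth.

### Step 1. Choosing the rational curves

Let $C\in\Sigma$. The scheme $V_C=V\cap e^{-1}(C)$ is smooth of pure dimension $d-2$. Call $f\in V_C$ a *tooth* if $R_f$ meets $C$ only at $f(0)$ and is not tangent to $C$ there. Say that $f\in V_C$ *detects* a section $\sigma\in H^0(C,N_C^\vee\otimes\omega_C)$ if the value of $\sigma$ at $f(0)$ does not annihilate $f'(0)$.

We make three observations.

**(a)** *The points of $e^{-1}(C)$ that are not teeth form a set of dimension at most $d-3$.*

For points of $\partial$, this is admissibility. For points of $V$, it follows from $(*)$, since $T_C\subset T_X$ and $C\times C\subset X\times X$ both have codimension $4$.

**(b)** *For a fixed tooth $h$, the $f\in V_C$ with $R_f\cap R_h\neq\emptyset$ form a set of dimension at most $d-3$.*

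Indeed, either $f(0)=h(0)$, or $(f(0),f(t))\in C\times R_h$ for some $t\ne0$. Apply $(*)$ in each case.

**(c)** *Each $\sigma\ne0$ is detected by a nonempty open subset of $V_C$.*

The map $e:\overline V\to X$ is surjective, and its fibres have dimension at least $d-3$. So the preimage of a component of $C$ has dimension at least $d-2$, and by admissibility it is not contained in $\partial$. Thus the open set $e(V)$ meets every component of $C$, and it contains a point $p\in C$ with $\sigma(p)\ne0$. By $(*)$, the vectors $f'(0)$ with $f(0)=p$ fill a nonempty open subset of $T_pX$. This proves (c).

Now choose general linear subspaces $\Lambda_1,\Lambda_2,\ldots\subset\mathbb P^N$ of codimension $d-2$, one after another.

By (a) and Bertini's theorem, $\Lambda_i\cap e^{-1}(C)$ is a finite set of teeth, at which $\Lambda_i$ is transverse to $V_C$.

By (b), the corresponding rational curves miss those obtained for $C$ from the earlier $\Lambda_j$. They also miss each other. Indeed, intersecting pairs of teeth form a set of dimension at most $2d-5$, whereas containing two distinct points imposes $2d-4$ conditions on $\Lambda_i$.

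A general $\Lambda_i$ meets any given nonempty open subset of $V_C$. So, by (c), the vector space of sections $\sigma$ not yet detected drops in dimension at each step until it is zero.

Since $\Sigma$ is finite, we can choose $\Lambda_1,\dots,\Lambda_k$ that do all this for every $C\in\Sigma$. Let $R(C)$ be the disjoint union of the curves $R_f$ with $f\in\bigcup_i(\Lambda_i\cap V_C)$.

### Step 2. The curves are unobstructed

The Hilbert scheme is smooth at a local complete intersection whose normal bundle has $H^1=0$ [Ko, I.2]. This applies to $R=R(C)$, because $N_R$ is a quotient of the ample bundle $T_X|_R$.

Let $\mathcal N$ be the normal bundle of the nodal curve $C\cup R$. Consider the exact sequence
$$0\to \mathcal N|_R(-C\cap R)\to \mathcal N\to \mathcal N|_C\to0 .$$
On each $R_f$, the left term contains $N_{R_f}(-1)$ with torsion quotient. So its $H^1$ vanishes.

At a node, choose analytic coordinates with $C=\{y=z=0\}$ and $R_f=\{x=z=0\}$. The ideal of the union is $(xy,z)$. Thus $\mathcal N^\vee|_C$ is the subsheaf of $N_C^\vee$ consisting of the sections whose value at each node annihilates the tangent line of the tooth.

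By Serre duality, $H^1(\mathcal N|_C)$ is therefore dual to the space of sections $\sigma$ detected by none of the chosen teeth. This space is zero by Step 1. Hence $H^1(\mathcal N)=0$.

### Step 3. Letting $C$ vary

Let $H$ be a finite type open neighbourhood of $\Sigma$ in the Hilbert scheme of smooth curves, with universal curve $\mathcal C\subset H\times X$. We shrink $H$ around $\Sigma$ as needed. Put
$$\mathcal D=\coprod_{i=1}^k\ \mathcal C\times_X(\overline V\cap\Lambda_i).$$
This scheme is projective over $H$, and its fibre over $C\in\Sigma$ is the set of chosen teeth.

The scheme $\mathcal C\times_XV$ is smooth over $H$, and each $\Lambda_i$ cuts its fibres over $\Sigma$ transversally. So $\mathcal D\to H$ is étale at the points over $\Sigma$. After shrinking $H$, we may assume that $\mathcal D$ is finite étale over $H$ and maps into $V$.

The $H$-morphism
$$\mathcal D\times\mathbb P^1\to H\times X,\qquad (C,f,t)\mapsto (C,f(t)),$$
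is a closed immersion on the fibres over $\Sigma$. By properness, it is a closed immersion after shrinking $H$. Call its image $\mathcal R$.

The inclusion $\mathcal D\times\{0\}\subset\mathcal C\cap\mathcal R$ is an equality on the fibres over $\Sigma$. Since $\mathcal D$ is flat over $H$, Nakayama's lemma shows that it is an equality after shrinking $H$ again. The exact sequence
$$0\to\mathcal O_{\mathcal C\cup\mathcal R}\to\mathcal O_{\mathcal C}\oplus\mathcal O_{\mathcal R}\to\mathcal O_{\mathcal D}\to0$$
now shows that $\mathcal C\cup\mathcal R$ is flat over $H$. It also shows that the cycle of each fibre is the sum of the cycles of the fibres of $\mathcal C$ and $\mathcal R$.

The pair $(\mathcal C\cup\mathcal R,\mathcal R)$ defines a morphism
$$\varphi:H\to\mathrm{Hilb}(X)\times\mathrm{Hilb}(X).$$
By Step 2, after a last shrinking it lands in a smooth quasi-projective open subscheme $Y^\circ$. Let $Y$ be a smooth projective compactification of $Y^\circ$. Let $\Gamma$ be the closure in $Y\times X$ of the first universal cycle minus the second. Then $\Gamma_{\varphi(C)}=[C]$ for all $C\in H$. ∎

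## 5. Proof of Lemma 3

The idea of using a relative Jacobian is Voisin's; see [V2, §3.1].

By the Lefschetz hyperplane theorem, a smooth complete intersection surface of very ample divisors in $Y\times\mathbb P^2$ has the same Albanese variety as $Y$. So we may assume that $Y$ is a surface. For the same reason, it suffices to find $M$ of any dimension.

Take a Lefschetz pencil of hyperplane sections of $Y$. Let $(Y_t)_{t\in T}$, with $T\subset\mathbb P^1$ open, be its smooth members. We use the following facts of Lefschetz theory [V3, Chapters 2 and 3].

* The map $H_1(Y_t,\mathbb Z)\to H_1(Y,\mathbb Z)$ is surjective, and its kernel is generated by the vanishing cycles.
* For each vanishing cycle $\delta$, some loop in $T$ acts on $H_1(Y_t,\mathbb Z)$ by $v\mapsto v\pm\langle v,\delta\rangle\delta$.

In particular, $\pi_t:\mathrm{Jac}(Y_t)\to\mathrm{Alb}(Y)$ is surjective with connected kernel $K_t$. The groups $\mathcal B_t=\pi_t^{-1}(B)$ therefore form an abelian scheme $\mathcal B\to T$, with a morphism $\pi:\mathcal B\to B$.

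Let $M$ be a smooth projective compactification of $\mathcal B$. The Albanese map $\alpha$ of $M$ is constant on the zero section, which is a rational curve. Normalize $\alpha$ to vanish there. Then each restriction $\alpha_t:\mathcal B_t\to\mathrm{Alb}(M)$ is a homomorphism, and $\pi=\theta\circ\alpha$ for a homomorphism $\theta:\mathrm{Alb}(M)\to B$.

The maps induced by the $\alpha_t$ on $H_1$ are invariant under parallel transport in $t$. This has two consequences.

*Each $\alpha_t$ is surjective.* Its image is an abelian subvariety independent of $t$. It therefore contains $\alpha(\mathcal B)$, which generates $\mathrm{Alb}(M)$.

*Each $\alpha_t$ kills $K_t$.* The intersection form is nondegenerate on $H_1(K_t,\mathbb Q)$, because it is the restriction of a polarization to an abelian subvariety. Given a vanishing cycle $\delta\neq0$, choose $v\in H_1(K_t,\mathbb Q)$ with $\langle v,\delta\rangle\ne0$. Monodromy invariance gives $\langle v,\delta\rangle\,\alpha_{t*}\delta=0$, so $\alpha_{t*}\delta=0$. The vanishing cycles span $H_1(K_t,\mathbb Q)$ and $K_t$ is connected, so $\alpha_t(K_t)=0$.

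Thus $\alpha_t$ induces a surjection $B=\mathcal B_t/K_t\to\mathrm{Alb}(M)$ whose composite with $\theta$ is the identity of $B$. Hence $\theta$ is an isomorphism.

It remains to construct the cycle. A base point of the pencil gives a section of the family $(Y_t)$, so its relative Jacobian carries a Poincaré line bundle. Restrict this bundle over $\mathcal B$, push its first Chern class forward to $\mathcal B\times Y$, and extend the result to a class $\Theta\in\mathrm{CH}^2(M\times Y)$.

For $b\in\mathcal B$, the zero-cycle $\Theta_b$ has degree zero and Albanese image $\pi(b)$. Hence $Z'=\Gamma\circ\Theta$ satisfies $\mathrm{AJ}(Z'_b)=\Phi_\Gamma(\pi(b))$. That is, $\Phi_{Z'}=\Phi_\Gamma\circ\theta$. ∎

This completes the proof of the theorem. Restricting the family to a smooth ample curve in $M$ also recovers the result of [V1] quoted in the introduction.

## References

[BS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983), 1235–1253.

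[BW] O. Benoist, O. Wittenberg, *Intermediate Jacobians and rationality over arbitrary fields*, arXiv:1909.12668.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003), 57–67.

[H] A. Heller, *Some exact sequences in algebraic K-theory*, Topology 3 (1965), 389–408.

[Kl] S. Kleiman, *Geometry on Grassmannians and applications to splitting bundles and smoothing cycles*, Publ. Math. IHÉS 36 (1969), 281–297.

[KMM] J. Kollár, Y. Miyaoka, S. Mori, *Rationally connected varieties*, J. Algebraic Geom. 1 (1992), 429–448.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[KT] J. Kollár, Z. Tian, *Stable maps of curves and algebraic equivalence of 1-cycles*, arXiv:2302.07069.

[Mu] J. P. Murre, *Applications of algebraic K-theory to the theory of algebraic cycles*, in Lecture Notes in Math. 1124, Springer, 1985, 216–261.

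[TX] Z. Tian, Z. Xu, *Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties*, arXiv:2612.03876.

[V1] C. Voisin, *On the coniveau of rationally connected threefolds*, Geom. Topol. 26 (2022), 2731–2772.

[V2] C. Voisin, *Geometric representability of 1-cycles on rationally connected threefolds*, arXiv:2208.12557.

[V3] C. Voisin, *Hodge Theory and Complex Algebraic Geometry II*, Cambridge University Press, 2003.
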